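\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{enumitem,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}^2}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\IInj}{\underline{\mathrm{Inj}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathcal{P}}
\setenumerate{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{On the possible intersections of a geodesic orbit with a horocycle closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a unit vector on a hyperbolic surface, with a non-periodic horocyclic orbit and an almost minimizing half-geodesic. Let $\ell$ be the inferior limit of the injectivity radius along this half-geodesic. A.~Bellis proved that the set $T_u$ of times $t$ such that $g_tu\in\overline{h_\R u}$ is unbounded when $\ell$ is finite. For every $\ell\in[0,+\infty]$, we determine exactly which subsets of $\R$ occur as $T_u$.

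For $0<\ell<+\infty$, we deduce that the gaps of $T_u$ have length at most $2\ln(2\cosh\frac\ell2-1)$, and that they shrink at infinity: the distance from $t$ to $T_u$ is $O(e^{-c\sqrt t})$. The first bound and the exponent $\sqrt t$ are optimal for every $\ell$.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a Fuchsian group without elliptic elements and let $S:=\Gamma\backslash\h$. The geodesic flow $g_\R$ on $T^1S$ normalizes the horocycle flow $h_\R$, so it permutes the closures of horocyclic orbits. The way it moves the closure of $h_\R u$ into itself is recorded by the set
\[ T_u:=\{t\in\R \mid g_tu\in\overline{h_\R u}\}. \]

On a compact surface all horocyclic orbits are dense, by G.~Hedlund \cite{Hed}. On a non-elementary surface, P.~Eberlein \cite{Ebe} showed that a vector $u$ of the non-wandering set $\Omega_h$ fails to have a dense orbit in $\Omega_h$ exactly when its half-geodesic $u(\R^+)$ is \emph{almost minimizing}, that is, when $t-\dist(u(0),u(t))$ is bounded on $\R^+=[0,+\infty)$. We call $u\in\Omega_h$ \emph{irregular} if $u(\R^+)$ is almost minimizing and $h_\R u$ is not periodic. Such vectors exist only on geometrically infinite surfaces (see \cite{Dal}).

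As in \cite{Bel}, we denote by $\Inj(p)$ the length of the shortest geodesic loop based at $p$, which is twice the usual injectivity radius, and we put
\[ \ell=\IInj(u(\R^+)):=\liminf_{t\to+\infty}\Inj(u(t)). \]
The main theorem of A.~Bellis \cite{Bel} says that, for $u$ irregular, $T_u$ is unbounded if $\ell<+\infty$ and contains $\R^+$ if $\ell=0$. His proof shows that every interval of $\R^+$ longer than $\ell$ meets $T_u$. M.~V.~Garc\'ia \cite{Gar} extended the theorem to variable curvature, with gaps of length at most $2\ell$.

More is known in two particular settings. On $\Z$-covers of compact surfaces, J.~Farre, O.~Landesberg and Y.~Minsky proved that $T_u$ is a non-discrete semigroup \cite{FLM1}, which is either countable or contains a half-line \cite{FLM2}. With F.~Dal'Bo \cite{DFLM}, they built surfaces on which $\ell=+\infty$ and the recurrence of a horocycle can be prescribed. In one of these, $T_u=\{0\}$. Other examples with $\ell=+\infty$ are studied in \cite{SG}. This leaves the following problem.

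\textit{Question: given $\ell$, which subsets of $\R$ are of the form $T_u$?}

To answer it, define for $0<\ell<+\infty$ the set $\PP_\ell$ of pairs of real numbers $(a,d)$ of one of the two types
\begin{align*}
\text{(I)}\quad & a\ge d\ge 1, \qquad a+d=2\cosh(\ell/2);\\
\text{(II)}\quad & d\le -1,\qquad a+d\ge 2, \qquad a-d=2\sinh(\ell/2).
\end{align*}
To such a pair we associate the sequence $(a_k)_{k\in\Z}$ and the set $E(a,d)$ given by
\[ a_0=1,\quad a_1=a,\quad a_{k+1}+a_{k-1}=(a+d)\,a_k,\qquad E(a,d):=\{2\ln|a_k| \mid k\in\Z\}. \]
In type (I), one has $a_k=\cosh\frac{k\ell}2+\cos\theta\,\sinh\frac{k\ell}2$ with $0\le\cos\theta\le\tanh\frac\ell4$. This corresponds to a half-geodesic crossing closed geodesics of length close to $\ell$ at an angle close to $\theta$. Type (II) occurs only when $\sinh\frac\ell2\ge2$.

Our main result is the following.

\begin{theorem}\label{main}
Let $\ell\in[0,+\infty]$ and $T\subset\R$. There exist a hyperbolic surface $S$ and an irregular vector $u\in T^1S$ with $\IInj(u(\R^+))=\ell$ and $T_u=T$ if and only if $T$ is a closed subsemigroup of $\R^+$ containing $0$ and
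\begin{enumerate}
\item if $\ell=0$, then $T=\R^+$;
\item if $0<\ell<+\infty$, then $T$ contains $E(a,d)$ for some $(a,d)\in\PP_\ell$.
\end{enumerate}
No further condition is needed when $\ell=+\infty$. In all cases, $S$ can be chosen so that $\Omega_h=T^1S$.
\end{theorem}

The necessity of (i) is Bellis's, and the case $\ell=+\infty$ is close to the constructions of \cite{DFLM}. The essential new point is the case $0<\ell<+\infty$. There the theorem contains all that can be said about $T_u$ under Bellis's hypotheses. In particular it gives the following bounds, in which
\[ \rho(\ell):=2\ln\Big(2\cosh\frac\ell2-1\Big). \]
Note that $\rho(\ell)<\ell$, and that $\rho(\ell)\sim\ell^2/2$ as $\ell\to0$.

\begin{theorem}\label{gaps}
Let $u$ be irregular, with $0<\ell=\IInj(u(\R^+))<+\infty$.
\begin{enumerate}
\item The set $T_u$ meets $(0,\rho(\ell)]$, and hence every closed interval of $\R^+$ of length $\rho(\ell)$.
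\item There is a constant $C_\ell$, depending only on $\ell$, such that for all $t\ge0$,
\[ \dist(t,T_u)\le C_\ell\exp\Big(-\tfrac15\sqrt{(1+\ell)e^{-\ell}\,t}\Big). \]
\end{enumerate}
\end{theorem}

A single example for each $\ell$ shows that both statements are sharp. It also shows that the non-discreteness found in \cite{FLM1} does not follow from Bellis's hypotheses.

\begin{theorem}\label{sharp}
For every $\ell\in(0,+\infty)$, there are a surface $S$ with $\Omega_h=T^1S$ and an irregular vector $u$ with $\IInj(u(\R^+))=\ell$ such that:
\begin{enumerate}
\item $T_u$ is discrete, and its smallest positive element is $\rho(\ell)$.
\item For all large $L$, some $t\in[L,L+1]$ has $\dist(t,T_u)\ge\exp\big(-3\sqrt{L/\rho(\ell)}\big)$.
\item If $\ell\ge3$, then for all large $L$, some $t\in[L,L+1]$ has $\dist(t,T_u)\ge\exp\big(-15\sqrt{\ell e^{-\ell}L}\big)$.
\end{enumerate}
\end{theorem}

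Thus, for $\ell\ge3$, even the coefficient of $\sqrt t$ in Theorem~\ref{gaps} is right up to an absolute factor. We do not determine the order of the best coefficient as $\ell\to0$.

Finally, the gaps close faster when the injectivity radius is bounded along the whole half-geodesic, as happens on every regular cover of a compact surface with positive genus kernel in the fundamental group, and more generally under the hypothesis below. We make no claim of optimality for this last rate.

\begin{prop}\label{bounded}
If $u$ is irregular and $\limsup_{t\to+\infty}\Inj(u(t))<+\infty$, then $T_u$ is not discrete, and $\dist(t,T_u)\le Ce^{-ct}$ on $\R^+$ for some constants $C,c>0$.
\end{prop}

Two ideas are borrowed from earlier work. Elements of $T_u$ are produced from the powers of short loops, as in \cite{Bel}, and we read them in a geometric limit, as in Section 7 of \cite{FLM1}. Our examples place generators far apart along a geodesic, so that their contributions add up. This is the principle of the loom surfaces of \cite{DFLM}, which were inspired by Bellis's thesis \cite{BelT}.

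\section{Notations and tools}\label{tools}

We identify $T^1\h$ with $\PSL_2(\R)$, the identity being the upward vector at $i$. The flows $g_t$ and $h_s$ are the right multiplications by $D_t:=\mathrm{diag}(e^{t/2},e^{-t/2})$ and by the upper unipotent matrices. After conjugating $\Gamma$, we always assume that $u$ is the projection of the identity. So $u(t)$ is the projection of $ie^t$, and $u\in\Omega_h$ means that $\infty$ is a limit point of $\Gamma$.

Matrices and vectors of $\R^2$ are taken up to sign. We denote the entries of $\gamma$ by $a(\gamma),b(\gamma),c(\gamma),d(\gamma)$, and we put
\[ \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
\gamma^{[t]}:=D_t^{-1}\gamma D_t=\begin{pmatrix}a&e^{-t}b\\e^tc&d\end{pmatrix},\qquad e_1:=\begin{pmatrix}1\\0\end{pmatrix}. \]

\textbf{Displacement along the vertical axis.} We have the classical formula
\begin{equation}\label{disp}
2\cosh\dist(ie^t,\gamma ie^t)=a^2+d^2+e^{-2t}b^2+e^{2t}c^2 .
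\end{equation}
Let $m(\gamma):=\inf_{t\in\R}\dist(ie^t,\gamma ie^t)$. When $|b|=|c|$, this infimum is attained at $t=0$. Since $bc=ad-1$, we have $2\cosh m(\gamma)=a^2+d^2+2|ad-1|$, and therefore
\begin{equation}\label{mformula}
|a|+|d|=\begin{cases}2\cosh(m(\gamma)/2)&\text{if } ad\ge1,\\ 2\sinh(m(\gamma)/2)&\text{if } ad\le-1.\end{cases}
\end{equation}

\textbf{The linear action.} The next statement is standard (see \cite{Dal} and \cite{FLM1}).

\begin{prop}\label{linear}
\begin{enumerate}
\item A time $t$ belongs to $T_u$ if and only if there are $\gamma_j\in\Gamma$ with $|a(\gamma_j)|\to e^{t/2}$ and $c(\gamma_j)\to0$.
\item The half-geodesic $u(\R^+)$ is almost minimizing if and only if $\inf_{\gamma\in\Gamma}\|\gamma e_1\|>0$.
\item In that case, $T_u$ is a closed subsemigroup of $\R^+$ containing $0$. Moreover, $h_\R u$ is non-periodic if and only if $c(\gamma)\neq0$ for all $\gamma\in\Gamma\setminus\{\id\}$.
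\end{enumerate}
\end{prop}

\begin{proof}
The map $g\mapsto ge_1$ identifies the space of horocyclic orbits of $T^1\h$ with $(\R^2\setminus\{0\})/\pm$. So $t\in T_u$ if and only if $e^{t/2}e_1\in\overline{\Gamma e_1}$, which is (i).

The function $t-\dist(\gamma^{-1}i,ie^t)$ is non-decreasing and tends to $\ln\mathrm{Im}(\gamma^{-1}i)=-2\ln\|\gamma e_1\|$. This gives (ii).

If $\lambda e_1\in\overline{\Gamma e_1}$, then $\lambda\,\overline{\Gamma e_1}\subset\overline{\Gamma e_1}$. So these $\lambda\ge0$ form a closed multiplicative semigroup. It contains no $\lambda<1$, because $0\notin\overline{\Gamma e_1}$. In particular, an element of $\Gamma$ with $c=0$ has $|a|\ge1$ and $|d|\ge1$, so it is a horizontal translation. As $h_\R u$ is periodic exactly when $\Gamma$ contains a non-trivial horizontal translation, (iii) follows.
\end{proof}

We call \emph{limit isometry} any limit $\eta=\lim_j\gamma_j^{[t_j]}$ with $\gamma_j\in\Gamma$ and $t_j\to+\infty$. The powers of a limit isometry are limit isometries. With this notation, $\gamma_je_1\to a(\eta)e_1$, so the previous proof gives:

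\begin{lemma}\label{limit}
If $u(\R^+)$ is almost minimizing and $\eta$ is a limit isometry, then $|a(\eta)|\ge1$, $|d(\eta)|\ge1$ and $2\ln|a(\eta)|\in T_u$.
\end{lemma}

\textbf{The sequences $(a_k)$.}

\begin{lemma}\label{seq}
Let $(a,d)\in\PP_\ell$, and let $\eta$ be a matrix of determinant $1$ with diagonal entries $a,d$. Then:
\begin{enumerate}
\item The diagonal entries of $\eta^k$ are $a_k$ and $a_{-k}$.
\item $1<a\le2\cosh\frac\ell2-1$ and $|ad-1|\ge\min(2,\,2\cosh\frac\ell2-2)>0$.
\item The sequences $(a_k)_{k\ge1}$ and $(|a_{-k}|)_{k\ge1}$ are non-decreasing, and $a_k\to+\infty$. Moreover $m(\eta^k)\ge m(\eta)=\ell$ for all $k\ne0$.
\item $a_{k+1}\le e^{\ell/2}a_k$ for all $k\ge0$.
\item $a_{k+1}a_{k-1}-a_k^2=ad-1$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau:=a+d$, so that $2\le\tau\le2\cosh\frac\ell2$. Item (i) follows from $\eta+\eta^{-1}=\tau\,\id$. Item (ii) is read from the definition of $\PP_\ell$, using $ad-1\ge a+d-2$ in type (I).

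A solution of the recurrence satisfies $x_{k+1}-x_k=(\tau-2)x_k+(x_k-x_{k-1})$. So if $x_1>0$ and $x_1\ge x_0$, its increments are non-negative and non-decreasing. We apply this to $x_k=a_k$ and to $x_k=\mathrm{sign}(d)\,a_{-k}$. Together with (\ref{mformula}) and $a>1$, this proves (iii).

For (iv), we have $a_1/a_0\le e^{\ell/2}$ by (ii). If $a_k/a_{k-1}\le e^{\ell/2}$, then $a_{k+1}/a_k\le\tau-e^{-\ell/2}\le e^{\ell/2}$.

Finally, the recurrence shows that the left side of (v) does not depend on $k$, and for $k=0$ it equals $ad-1$.
\end{proof}

\section{Proof of the necessary condition in Theorem~\ref{main}}

Let $u$ be irregular. By Proposition~\ref{linear}, only (i) and (ii) remain to be proved, so we assume $\ell<+\infty$.

\textbf{Step 1:} \textit{There are $\gamma_j\in\Gamma\setminus\{\id\}$ and $t_j\to+\infty$ such that $\eta_j:=\gamma_j^{[t_j]}$ satisfies $|b(\eta_j)|=|c(\eta_j)|\neq0$ and $\dist(i,\eta_ji)\to\ell$.}

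\begin{proof}[Proof of Step 1]
Choose $s_j\to+\infty$ and $\gamma_j\ne\id$ with $\dist(ie^{s_j},\gamma_jie^{s_j})\to\ell$. Let $\phi_j(t)$ be the convex function (\ref{disp}) attached to $\gamma_j$. No non-trivial element of $\Gamma$ has $c=0$, so $\gamma_j$ leaves every finite set. By discreteness, $\phi_j(R)\to+\infty$ for each fixed $R$.

For large $j$ we thus have $R<s_j$ and $\phi_j(R)>\phi_j(s_j)$. Since $\phi_j$ is convex and tends to $+\infty$ at $+\infty$, it attains its minimum at a time $t_j>R$. Hence $t_j\to+\infty$. The equation $\phi_j'(t_j)=0$ says that $|b(\eta_j)|=|c(\eta_j)|$. Finally,
\[ \Inj(u(t_j))\le\dist(i,\eta_ji)\le\dist(ie^{s_j},\gamma_jie^{s_j}), \]
so the middle term tends to $\ell$.
\end{proof}

After extraction, $\eta_j$ converges to a limit isometry $\eta$, with entries $a,b,c,d$. We have $|b|=|c|$, so $m(\eta)=\dist(i,\eta i)=\ell$. Since $\Gamma$ has no elliptic element, $|a+d|\ge2$.

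\textbf{Step 2:} \textit{If $\ell>0$, then $T_u$ contains $E(a,d)$ for some $(a,d)\in\PP_\ell$.}

\begin{proof}[Proof of Step 2]
Choose the sign of the matrix so that $a+d\ge2$. Replacing $\eta$ by $\eta^{-1}$ if necessary, assume that $a\ge d$. Then $a\ge1$, and $|d|\ge1$ by Lemma~\ref{limit}. By (\ref{mformula}), the pair $(a,d)$ is of type (I) if $d\ge1$ and of type (II) if $d\le-1$. Lemma~\ref{limit}, applied to all the powers of $\eta$, gives $E(a,d)\subset T_u$.
\end{proof}

The last step is Bellis's result. We include a short proof.

\textbf{Step 3:} \textit{If $\ell=0$, then $T_u=\R^+$.}

\begin{proof}[Proof of Step 3]
Here $\eta$ fixes $i$ and is not elliptic, so $\eta=\id$. Write $\eta_j=\exp(\epsilon_jX_j)$ with $\|X_j\|=1$ and $\epsilon_j\to0^+$. The matrix $X_j$ is proportional to the traceless part of $\eta_j$. So, after extraction,
\[ X_j\to X=\begin{pmatrix}x&y\\z&-x\end{pmatrix}\ne0,\qquad |y|=|z|. \]
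For every $s\in\R$, the matrix $\exp(sX)=\lim_j\eta_j^{\lfloor s/\epsilon_j\rfloor}$ is a limit isometry. By Lemma~\ref{limit}, its upper left entry $1+sx+\frac{s^2}2(x^2+yz)+O(s^3)$ is at least $1$ for small $s$. Hence $x=0$ and $yz\ge0$, so $y=z\ne0$. This entry is then $\cosh(sy)$, and $2\ln\cosh(sy)\in T_u$ for all $s$.
\end{proof}

\section{Proof of Theorem~\ref{gaps} and Proposition~\ref{bounded}}

A pair of nearby elements of a semigroup allows small adjustments to be made to all its large elements. The following lemma measures the cost of these adjustments.

\begin{lemma}\label{greedy}
Let $T\subset\R^+$ be a semigroup containing $0$ and some $\delta_0>0$. Suppose that $T$ contains $x_j$ and $x_j+\delta_j$, with $\delta_j>0$, for $j=1,\dots,J$. Then
\[ \dist(t,T)\le\delta_J\qquad\text{for all}\quad t\ge\sum_{j=1}^J\frac{\delta_{j-1}}{\delta_j}\,x_j . \]
\end{lemma}

\begin{proof}
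Put $N_j:=\lfloor\delta_{j-1}/\delta_j\rfloor$ and $r_{-1}:=t-\sum_{j=1}^JN_jx_j\ge0$. For $j=0,\dots,J$, write $r_{j-1}=n_j\delta_j+r_j$, with $n_j$ a non-negative integer and $0\le r_j<\delta_j$. Then $n_j\le N_j$ for $j\ge1$, and
\[ t-r_J=n_0\delta_0+\sum_{j=1}^J\big(n_j(x_j+\delta_j)+(N_j-n_j)x_j\big)\in T. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gaps}]
Take $(a,d)\in\PP_\ell$ with $E(a,d)\subset T_u$, and put $f_k:=2\ln a_k\in T_u$ for $k\ge0$. By Lemma~\ref{seq}, $0<f_1\le\rho(\ell)$. The multiples of $f_1$ give (i).

We turn to (ii). By Lemma~\ref{seq}, the sequence $(f_k)$ increases to $+\infty$ by steps of size at most $\ell$. Moreover, $\beta:=ad-1$ satisfies $B^{-1}\le|\beta|\le B$ for some $B\ge1$ depending only on $\ell$, and
\begin{equation}\label{second}
f_{k+1}+f_{k-1}-2f_k=2\ln\big(1+\beta e^{-f_k}\big)\qquad(k\ge1).
\end{equation}
Let $F_1$ be the first term of $(f_k)$ which is at least $\ln(2B)$. For $j\ge2$, let $F_j$ be the first term which is at least $F_{j-1}+1$. Thus
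\[ F_1\le\ln(2B)+\ell,\qquad 1\le F_j-F_{j-1}\le1+\ell . \]

If $F_j=f_k$, both $2f_k$ and $f_{k+1}+f_{k-1}$ belong to $T_u$. Call $x_j$ the smaller one and $x_j+\delta_j$ the larger one. Since $|\beta|e^{-F_j}\le\frac12$, formula (\ref{second}) gives
\[ x_j\le2F_j,\qquad |\beta|e^{-F_j}\le\delta_j\le4|\beta|e^{-F_j}. \]
Put $\delta_0:=f_1$. The term $\delta_0x_1/\delta_1$ is bounded by a constant $t_\ell$ depending only on $\ell$. For $j\ge2$, as $e^x/x$ increases on $[1,+\infty)$, we have
\[ \frac{\delta_{j-1}}{\delta_j}\le4e^{F_j-F_{j-1}}\le\frac{4e^{1+\ell}}{1+\ell}\,(F_j-F_{j-1}). \]
Set $c_\ell:=\frac15\sqrt{(1+\ell)e^{-\ell}}$. Since $8e<25$, we obtain
\[ \sum_{j=1}^J\frac{\delta_{j-1}}{\delta_j}x_j\le t_\ell+\frac{8e^{1+\ell}}{1+\ell}F_J^2\le t_\ell+(F_J/c_\ell)^2 . \]

For $t\ge t_\ell+(F_1/c_\ell)^2$, let $J$ be the largest index with $F_J\le c_\ell\sqrt{t-t_\ell}$. Then $F_J\ge c_\ell\sqrt t-c_\ell\sqrt{t_\ell}-1-\ell$, and Lemma~\ref{greedy} gives
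\[ \dist(t,T_u)\le4Be^{-F_J}\le C_\ell\,e^{-c_\ell\sqrt t}. \]
The remaining values of $t$ are bounded in terms of $\ell$. They are covered by enlarging $C_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
We may assume that $\ell>0$. Choose $R$ with $\Inj(u(t))\le R$ for all large $t$, and fix $s\ge0$. For large integers $j$, take non-trivial $\gamma_j,\gamma_j'\in\Gamma$ which move $ie^j$ and $ie^{j+s}$, respectively, by at most $R$. Along a subsequence,
\[ \gamma_j^{[j]}\to\eta=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad (\gamma_j')^{[j+s]}\to\eta'=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}. \]
All the entries are bounded in terms of $R$, by (\ref{disp}). The definition of $\ell$ gives $m(\eta)\ge\ell$, and Lemma~\ref{limit} gives $|a|,|d|\ge1$. So (\ref{mformula}) implies
\[ |bc|=|ad-1|\ge\min\big(2,\,2\cosh\tfrac\ell2-2\big). \]
The same holds for $\eta'$. Hence $|b|$ and $|c'|$ lie in a compact subset of $(0,+\infty)$ independent of $s$.

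The limit of $(\gamma_j\gamma_j')^{[j]}$ has upper left entry $aa'+e^{-s}bc'$. So $T_u$ contains both $2\ln|a|+2\ln|a'|$ and $2\ln|aa'+e^{-s}bc'|$. For $s\ge s_0$, these two numbers are bounded independently of $s$, and their difference lies between two positive constant multiples of $e^{-s}$ in absolute value. Therefore $T_u$ is not discrete. Taking $s=s_0+j$ in Lemma~\ref{greedy}, the sum there is $O(J)$ while $\delta_J=O(e^{-J})$. This gives the exponential bound.
\end{proof}

\section{Examples to prove Theorems~\ref{main} and~\ref{sharp}}\label{examples}

Let $\ell$ and $T$ satisfy the conditions of Theorem~\ref{main}. If $0<\ell<+\infty$, fix $(a,d)\in\PP_\ell$ with $E(a,d)\subset T$. We use two families of generators. The short ones fix the value of $\ell$. The long ones each add one prescribed time to $T_u$ without affecting $\ell$.

\textbf{Choice of the matrices $\eta_n$.} Take a sequence $(s_n)_{n\ge1}$ in $T$ such that every point of $T$ is the limit of a subsequence of $(s_{2n})$. Call the index $n$ \emph{short} if it is odd and $\ell<+\infty$, and \emph{long} otherwise. Let $\eta_n$ be a matrix of determinant $1$ with $|b(\eta_n)|=|c(\eta_n)|$ and with diagonal entries
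\[
\begin{cases}
(n+e^{s_n/2},\ e^{s_n/2})&\text{if $n$ is long},\\
(a,\ d)&\text{if $n$ is short and $\ell>0$},\\
(\cosh\frac1n,\ \cosh\frac1n)&\text{if $n$ is short and $\ell=0$}.
\end{cases}
\]
Each of these pairs belongs to some $\PP_{\ell_n}$, and $\liminf\ell_n=\ell$. For $k\ne0$, Lemma~\ref{seq} gives $|a(\eta_n^k)|\ge1$ and $m(\eta_n^k)\ge m(\eta_n)=\ell_n$. We also have:
\begin{itemize}
\item[(S)] If $n$ is short, then $2\ln|a(\eta_n^k)|\in T$ for all $k$.
\item[(L)] If $n$ is long, then $2\ln|a(\eta_n^{-1})|=s_n$, and $|a(\eta_n^k)|\ge n$ for $k\ne0,-1$.
\end{itemize}
Indeed, for a pair of type (I) one has $a_{-2}=(a+d)d-1\ge a$, so (L) follows from Lemma~\ref{seq}(iii).

\textbf{Choice of the generators $\gamma_n$.} Fix $n$. We claim that the entries of the matrices $\eta_n^k$, $k\ne0$, are non-zero, and that the ratio of any two entries of the same matrix is bounded by a constant $Q_n$.

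It suffices to consider $k\ge1$. Then $\eta_n^k$ is proportional to $\eta_n-q_k\,\id$, where $q_1=0$ and $q_{k+1}=1/(\mathrm{tr}\,\eta_n-q_k)$. The numbers $q_k$ lie in $[0,1)$ and increase to an eigenvalue $\lambda$ of $\eta_n$. So the entries of $\eta_n-q_k\,\id$ are non-zero. The entries of the limit $\eta_n-\lambda\,\id$ are non-zero too, since it has determinant $0$ and non-zero off-diagonal entries. This proves the claim.

It follows that, for $k\ne0$, the map $\eta_n^k$ sends every $x\in\partial\h$ with $|x|\ge2Q_n$ or $|x|\le1/(2Q_n)$ into $\{1/(3Q_n)\le|x|\le3Q_n\}$. Put
\[ \gamma_n:=\eta_n^{[-t_n]},\qquad A_n:=\{x\in\R \mid e^{t_n}/(3Q_n)\le|x|\le3Q_ne^{t_n}\}, \]
where $t_n\to+\infty$ is chosen by induction so that
\begin{equation}\label{sparse}
\min_{A_1}|x|\ge1,\qquad \min_{A_{n+1}}|x|\ge4^n\max_{A_n}|x| .
\end{equation}
Then $\gamma_n^k(\partial\h\setminus A_n)\subset A_n$ for all $k\neq0$.

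Let $\Gamma_0$ be the group generated by the $\gamma_n$. A \emph{reduced word} is a product $w=w_1\cdots w_r$ with $r\ge1$ and $w_i=\gamma_{n_i}^{k_i}$, where $k_i\ne0$ and $n_i\ne n_{i+1}$. Such a word sends both $0$ and $\infty$ into $A_{n_1}$. Hence $\Gamma_0$ is free and discrete, and $c(w)\ne0$. The fixed points of $\gamma_n$ lie in $A_n$, so $\infty$ is a limit point of $\Gamma_0$.

We need two propositions, which are proved in Section~\ref{proofs}. The first describes the words which contribute to $T_u$. The second enlarges the limit set without creating new ones.

\begin{prop}\label{words}
Every reduced word satisfies $|a(w)|\ge2/3$. Along any sequence of reduced words such that $a(w)$ is bounded and $c(w)\to0$, we have $n_1\to+\infty$, eventually $n_1<n_2<\dots<n_r$, and
\[ |a(w)|=(1+o(1))\prod_{i=1}^r|a(w_i)| . \]
\end{prop}

\begin{prop}\label{fill}
Let $\Gamma_0$ be a Fuchsian group without elliptic elements, having $\infty$ as a limit point, and such that $\inf_{\gamma\in\Gamma_0}\|\gamma e_1\|>0$. Then $\Gamma_0$ is contained in a Fuchsian group $\Gamma$ without elliptic elements, with limit set $\partial\h$, such that for every $R>0$ there is $\epsilon>0$ with
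\[ \gamma\in\Gamma\setminus\Gamma_0,\quad\|\gamma e_1\|\le R\quad\Longrightarrow\quad|c(\gamma)|\ge\epsilon . \]
\end{prop}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $\Gamma$ be given by Proposition~\ref{fill} and let $S:=\Gamma\backslash\h$, so that $\Omega_h=T^1S$. We have $\inf_\Gamma\|\gamma e_1\|>0$, and $c(\gamma)\ne0$ for $\gamma\ne\id$. So $u$ is irregular by Proposition~\ref{linear}. A sequence of non-trivial elements of $\Gamma$ with $a$ bounded and $c\to0$ eventually lies in $\Gamma_0$, so Proposition~\ref{words} applies to it.

We first show that $T_u=T$. Let $t\in T$, and take long indices $n\to+\infty$ with $s_n\to t$. Then $|a(\gamma_n^{-1})|\to e^{t/2}$. Moreover $c(\gamma_n^{-1})\to0$, because $\gamma_n^{-1}(\infty)\in A_n$. So $t\in T_u$.

Conversely, let $t\in T_u\setminus\{0\}$. There is a sequence of reduced words with $|a(w)|\to e^{t/2}$ and $c(w)\to0$. By Proposition~\ref{words},
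\[ \sum_{i=1}^r2\ln|a(w_i)|\longrightarrow t,\qquad \min_in_i\longrightarrow+\infty . \]
The terms of the sum are non-negative, hence bounded. By (L), we eventually have $k_i=-1$ whenever $n_i$ is long. Then every term is in $T$, by (S) and (L). As $T$ is a closed semigroup, $t\in T$.

We now compute the injectivity radius. Since $\gamma_n$ moves $ie^{t_n}$ by $\ell_n$, we have $\IInj(u(\R^+))\le\ell$. For the reverse inequality, consider times $t\to+\infty$ and non-trivial elements $w\in\Gamma$ such that $\dist(ie^t,wie^t)$ is bounded. By (\ref{disp}), the entries $a(w)$ and $d(w)$ are bounded, and $c(w)\to0$. So Proposition~\ref{words} applies both to $w$ and to $w^{-1}$. The sequence $n_1,\dots,n_r$ is therefore eventually both increasing and decreasing, which means that $r=1$. Thus $w=\gamma_n^k$ with $n\to+\infty$, and
\[ \dist(ie^t,wie^t)\ge m(\eta_n^k)\ge\ell_n . \]
Hence $\IInj(u(\R^+))=\ell$.
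\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $(a,d)=(2\cosh\frac\ell2-1,\,1)\in\PP_\ell$, and write $\rho=\rho(\ell)$. Then
\[ a_k=a_{-1-k}=\frac{\cosh((2k+1)\ell/4)}{\cosh(\ell/4)}, \]
so the non-zero elements of $E(a,d)$ are the numbers
\begin{equation}\label{fk}
f_k=k\ell-2\ln(1+e^{-\ell/2})+2\ln(1+e^{-(2k+1)\ell/2}),\qquad k\ge1 .
\end{equation}
The sequence $(f_k)_{k\ge0}$ is convex, with $f_0=0$ and $f_1=\rho$. Hence $f_k\ge k\rho$. Let $T$ be the set of finite sums $\sum_{k\ge1}n_kf_k$ with non-negative integer coefficients. It is a closed discrete semigroup with smallest positive element $\rho$. Theorem~\ref{main} provides $S$ and $u$ with $T_u=T$, which proves (i).

An element of $T\cap[0,L+1]$ satisfies $\sum kn_k\le N:=(L+1)/\rho$. An integer $n$ has at most $e^{\pi\sqrt{2n/3}}$ partitions (\cite{Apo}, Theorem 14.5). So there are at most $M:=(N+1)e^{\pi\sqrt{2N/3}}$ such elements. Some point of $[L,L+1]$ is then at distance at least $1/(2M+2)$ from $T$. Since $\pi\sqrt{2/3}<3$, this proves (ii).

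Now let $\ell\ge3$, so that $\rho\ge\ell-2e^{-\ell/2}\ge\ell/2$. This time put $N:=2(L+1)/\ell$ and $K:=\lceil10\sqrt{Ne^{-\ell}}\,\rceil$. Again $\sum kn_k\le N$ for the elements of $T\cap[0,L+1]$. The unit cubes based at the possible vectors $(n_1,\dots,n_K)$ lie in the simplex $\{x_k\ge0,\ \sum kx_k\le N+K^2\}$. So the number of these vectors is at most
\[ \frac{(N+K^2)^K}{(K!)^2}\le\Big(e^2\Big(\frac{e^\ell}{100}+1\Big)\Big)^K\le\Big(\frac{e^\ell}2\Big)^K . \]
By (\ref{fk}), the rest of the sum is
\[ \sum_{k>K}n_kf_k=p\ell-2q\ln(1+e^{-\ell/2})+\epsilon, \]
where $p,q$ are integers in $[0,N]$ and $0\le\epsilon\le2Ne^{-K\ell}$.

Thus $T\cap[0,L+1]$ is covered by at most $M:=(N+1)^2(e^\ell/2)^K$ intervals of length $2Ne^{-K\ell}$. Their total length is at most $2N(N+1)^22^{-K}$, which is less than $1/2$ for large $L$. So some point of $[L,L+1]$ is at distance at least $1/(4M+4)$ from $T$, and this exceeds $e^{-K\ell}$ for large $L$. As $K\ell\sim10\sqrt{2\ell e^{-\ell}L}$ and $10\sqrt2<15$, we get (iii).
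\end{proof}

\section{Proof of Propositions~\ref{words} and~\ref{fill}}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{words}]
For two matrices $g,g'$ with non-zero entries,
\[ a(gg')=a(g)a(g')+b(g)c(g')=a(g)\,a(g')\Big(1-\frac{g^{-1}(0)}{g'(\infty)}\Big). \]
Applying this repeatedly to a reduced word, we get
\[ |a(w)|=\prod_{i=1}^r|a(w_i)|\prod_{i=1}^{r-1}\theta_i,\qquad \theta_i:=\Big|1-\frac{w_i^{-1}(0)}{w_{i+1}\cdots w_r(\infty)}\Big| . \]
In this fraction, the numerator lies in $A_{n_i}$ and the denominator in $A_{n_{i+1}}$. By (\ref{sparse}),
\[ |\theta_i-1|\le4^{-n_i}\ \text{ if } n_i<n_{i+1},\qquad \theta_i\ge4^{n_i-1}-1\ge3\ \text{ if } n_i>n_{i+1}. \]
In the second case we call $i$ a \emph{descent}.

The descents cut the sequence $n_1,\dots,n_r$ into increasing runs. Inside one run, the product of the $\theta_i$ is at least $1-\sum_{n\ge1}4^{-n}=2/3$. Since all the $|a(w_i)|$ are at least $1$, we obtain
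\[ |a(w)|\ge\frac23\prod_{i\text{ descent}}\frac{2\theta_i}3\ge\frac23 . \]
If there is a descent, the first one has $n_i\ge n_1$, and so $|a(w)|\ge\frac49(4^{n_1-1}-1)$.

Consider now a sequence of words with $a(w)$ bounded and $c(w)\to0$. The point $w(\infty)=a(w)/c(w)$ lies in $A_{n_1}$ and tends to $\infty$, so $n_1\to+\infty$. By the last inequality, there is eventually no descent. Then $\sum_i|\theta_i-1|\le\sum_{n\ge n_1}4^{-n}\to0$, and the product of the $\theta_i$ tends to $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fill}]
Let $U_1,U_2,\dots$ be the bounded open intervals of $\R$ with rational endpoints. We build torsion-free Fuchsian groups $\Gamma_0\subset\Gamma_1\subset\cdots$ such that the limit set of $\Gamma_n$ meets $U_n$ and:
\begin{enumerate}[label=(\alph*)]
\item $\|\gamma e_1\|\ge n+1$ for all $\gamma\in\Gamma_n\setminus\Gamma_{n-1}$.
\item For every $R$, the points $\gamma(\infty)$ with $\gamma\in\Gamma_n\setminus\Gamma_{n-1}$ and $\|\gamma e_1\|\le R$ lie in a compact subset of $\R$.
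\end{enumerate}

Put $H:=\Gamma_{n-1}$ and $\mu:=\inf_{\sigma\in H}\|\sigma e_1\|>0$. If the limit set of $H$ meets $U_n$, take $\Gamma_n:=H$. Otherwise, recall that $H$ acts freely and properly discontinuously outside its limit set. So there is a compact interval $V\subset U_n$, with non-empty interior, such that $\sigma V\cap V=\emptyset$ for all $\sigma\in H\setminus\{\id\}$. No translate $\sigma V$ contains the limit point $\infty$.

Denote by $[v]:=v_1/v_2\in\partial\h$ the direction of a non-zero vector $v$. When $\sigma$ leaves the finite subsets of $H$, its norm tends to infinity. Its most contracted direction, which is the endpoint of the half-geodesic from $i$ through $\sigma^{-1}i$, approaches the limit set, and so stays away from $V$. Therefore
\begin{equation}\label{expand}
\inf_{[v]\in V}\frac{\|\sigma v\|}{\|v\|}\longrightarrow+\infty .
\end{equation}
In particular, this infimum is at least some $\kappa>0$ for all $\sigma\in H$.

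Choose $K$ with $\kappa K\ge\max(1,(n+1)/\mu)$. Let $g$ be a hyperbolic isometry with both fixed points in the interior of $V$. Replacing it by a large power, we may assume that
\[ [g^pv]\in V\quad\text{and}\quad\|g^pv\|\ge K\|v\|\qquad\text{whenever } p\ne0 \text{ and } [v]\notin V . \]
Let $\Gamma_n$ be generated by $H$ and $g$. Consider a product
\[ \gamma=\sigma_0g^{p_1}\sigma_1\cdots g^{p_r}\sigma_r, \]
with $r\ge1$, $p_i\ne0$, $\sigma_i\in H$, and $\sigma_i\ne\id$ for $0<i<r$. Apply its factors to $e_1$ from right to left. The direction is outside $V$ before each power of $g$, and inside $V$ after it. So $\gamma e_1=\sigma_0v$, with $[v]\in V$ and
\[ \|v\|\ge K(\kappa K)^{r-1}\mu\ge K\mu,\qquad \|\gamma e_1\|\ge\kappa K\mu\ge n+1 . \]
This proves (a). It also shows that these products stay away from the identity. Hence $\Gamma_n$ is discrete and is the free product of $H$ and $\langle g\rangle$, so it is torsion-free. If $\|\gamma e_1\|\le R$, then (\ref{expand}) confines $\sigma_0$ to a finite set. As $\gamma(\infty)\in\sigma_0V$, we get (b).

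The union $\Gamma$ of the $\Gamma_n$ is torsion-free. It is discrete by (a), so it has no elliptic element. Its limit set is closed and meets every $U_n$, so it is $\partial\h$. Finally, fix $R$. By (a), the elements of $\Gamma\setminus\Gamma_0$ with $\|\gamma e_1\|\le R$ belong to finitely many of the sets $\Gamma_n\setminus\Gamma_{n-1}$. By (b), the ratio $a(\gamma)/c(\gamma)$ is bounded on them. Since $\|\gamma e_1\|\ge2$, this bounds $|c(\gamma)|$ from below.
\end{proof}

\end{document}
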